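\documentclass{scrartcl}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\SA}{\mathcal{S}}
\newcommand{\TA}{\mathcal{T}}
\newcommand{\SymS}{\mathrm{Sym}^{\odot}(\mathcal{S})}
\newcommand{\uu}{\underline{u}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}

\title{A short proof of the symmetric Bloch--Okounkov theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Van Ittersum proved that the double moment functions on partitions generate a
quasimodular algebra. The difficult step is to show that these functions generate
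the same algebra for two different products. We deduce this from one identity
between the exponential functions of the two products, which is an instance of
Euler's product formula. Connected products, M\"obius inversion and discrete
convolutions are not needed.
\end{abstract}

\section{Introduction}
Many averages over the set $\PP$ of all partitions have modular properties. The
average in question is the \emph{$q$-bracket}, which sends $F:\PP\to\Q$ to
\[
\langle F\rangle_q=\frac{\sum_{\lambda\in\PP}F(\lambda)\,q^{|\lambda|}}
{\sum_{\lambda\in\PP}q^{|\lambda|}}\in\Q[[q]],
\]
where $|\lambda|$ is the sum of the parts of $\lambda$. In the terminology of
\cite{vI}, a graded algebra of functions on $\PP$ is \emph{quasimodular} if the
$q$-bracket takes its elements of weight $k$ to quasimodular forms of weight $k$.
Bloch and Okounkov \cite{BO} showed that the shifted symmetric functions form such
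an algebra, and a short proof of their theorem was later found by Zagier
\cite{Zag16}.

This note gives a short proof of the symmetric counterpart of that theorem, due to
van Ittersum \cite{vI}. Write $r_m(\lambda)$ for the number of parts of $\lambda$
equal to $m$. The \emph{double moment functions} are
\[
T_{k,l}(\lambda)=C_{k,l}+\sum_{m\ge1}\sum_{r=1}^{r_m(\lambda)}m^kr^{l-1}
\qquad(k\ge0,\ l\ge1,\ k+l\text{ even}).
\]
Here $C_{k,l}=-\frac{B_{k+l}}{2(k+l)}$ if $k=0$ or $l=1$, with $B_n$ the Bernoulli
numbers, and $C_{k,l}=0$ otherwise. Under the pointwise product the $T_{k,l}$
generate an algebra $\TA$, and the \emph{moment functions} $S_j=T_{j-1,1}$
($j\ge2$ even) generate a subalgebra $\SA$. Functions on partitions also carry the
\emph{induced product} $\odot$, recalled in \S\ref{par:u}, for which the
$q$-bracket is multiplicative. We write $\SymS$ for the algebra that the elements
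of $\SA$ generate under $\odot$. The following statement is \cite[Theorem~1.1]{vI},
together with its refinements in \cite[\S4.1, \S4.3]{vI}.

\begin{thm}[van Ittersum]\label{thm:main}\leavevmode
\begin{enumerate}
\item[\upshape(i)] For either product, $\TA$ is the algebra generated by all
$T_{k,l}$, and $\SymS$ is the algebra generated by the $T_{k,l}$ with $k\ge l$. In
particular, both spaces are closed under both products.
\item[\upshape(ii)] The $T_{k,l}$ are algebraically independent for the induced
product. If $T_{k,l}$ is given weight $k+l$, then $(\TA,\odot)$ and $(\SymS,\odot)$
are quasimodular algebras.
\item[\upshape(iii)] With the same grading, $\SA$ is a quasimodular algebra for the
pointwise product. Moreover, $\SA\subsetneq\SymS\subsetneq\TA$.
\end{enumerate}
\end{thm}

The difficulty lies in (i). Our approach is to move the comparison of the two
products from functions on partitions to polynomials in two variables. For
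$f\in\Q[x,y]$ put
\begin{equation}\label{eq:P}
P_f(\lambda)=\sum_{m\ge1}\bigl(f(m,r_m(\lambda))-f(m,0)\bigr),
\end{equation}
and let $E$ be the $\Q[x]$-linear bijection of $\Q[x,y]$ given by
$E\binom{y}{n}=y^n$. We show that, for polynomials $f$ and $g$ with nilpotent
coefficients,
\begin{equation}\label{eq:idea}
E(e^f)=e^{Eg}\qquad\Longrightarrow\qquad \exp(P_f)=\exp_\odot(P_g).
\end{equation}
The equation on the left can be solved for $g$, which turns pointwise products into
induced products. It can equally well be solved for $f$, which does the reverse.
The condition that $k+l$ is even corresponds to invariance under
$(x,y)\mapsto(-x,-1-y)$, and it is preserved because $E$ commutes with this
substitution. The table compares this argument with the original one.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{p{0.53\textwidth} p{0.30\textwidth} l}
\textbf{in \cite{vI}} & \textbf{in this note} & \S\\ \hline
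parity of iterated convolutions of Faulhaber polynomials
 & $E$ commutes with a reflection & \ref{par:E}\\ \hline
formula for connected products, using the M\"obius function of set partitions and
Gauss's hypergeometric theorem
 & Euler's product & \ref{par:exp}\\ \hline
recursion for connected products, induction on weight and depth
 & solving \eqref{eq:idea} for $f$ or $g$ & \ref{par:exp}\\ \hline
independence by growth estimates and a dimension count
 & extracting one coefficient & \ref{par:free}\\ \hline
\end{tabular}
\end{center}

Several ingredients come from earlier work. The $\uu$-bracket, the induced product,
Lemma~\ref{lem:T} and the derivations of \S\ref{par:der} are van Ittersum's. He also
takes the logarithm of an Euler product to treat the $q$-brackets of $\SA$
\cite[\S3.3]{vI}, and observes that binomial coefficients of multiplicities behave
well under $\odot$ \cite[\S7.2]{vI}. In probabilistic language, Euler's product is
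the independence of the multiplicities used by Fristedt \cite{Fri}. Bachmann and van
Ittersum \cite{BvI} prove closure under both products for the larger space of all
polynomial functions on partitions, which is not quasimodular. Bringmann, van
Ittersum and Kaszian \cite{BvIK} apply the connected brackets of \cite{vI} to other
algebras. Finally, for $y=u/(1-u)$ our reflection becomes $u\mapsto u^{-1}$, the
symmetry by which Hong-Minh and Mozgovoy \cite{HM} explain the quasimodularity of
series of MacMahon type. What we add is the reversible identity \eqref{eq:idea} and
its application to algebras of polynomials that are stable under $E$.

Section~\ref{sec:pre} collects the background. In Section~\ref{sec:two} we prove
\eqref{eq:idea}, and in Section~\ref{sec:alg} we deduce Theorem~\ref{thm:main}. We
assume only the textbook facts on Eisenstein series and Bernoulli polynomials stated
in Section~\ref{sec:pre}.

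\numberwithin{thm}{subsection}
\section{Preliminaries}\label{sec:pre}
All algebras are commutative $\Q$-algebras with unit.

\subsection{Quasimodular forms}
The quasimodular forms for $\mathrm{SL}_2(\Z)$ form an algebra graded by weight. The
operator $D=q\frac{\mathrm d}{\mathrm dq}$ acts on it and raises the weight by $2$.
For even $k\ge2$ the Eisenstein series
\[
G_k=-\frac{B_k}{2k}+\sum_{m,r\ge1}m^{k-1}q^{mr}
\]
is quasimodular of weight $k$. See \cite[\S5]{Zag08}.

\subsection{The induced product and Euler's product}\label{par:u}
Put $u_\lambda=\prod_m u_m^{r_m(\lambda)}$ and let $\Q[[\uu]]$ be the ring of all
formal sums $\sum_\lambda a_\lambda u_\lambda$. The \emph{$\uu$-bracket}
\[
\langle F\rangle_{\uu}
=\frac{\sum_\lambda F(\lambda)\,u_\lambda}{\sum_\lambda u_\lambda}
=\prod_{m\ge1}(1-u_m)\cdot\sum_\lambda F(\lambda)\,u_\lambda
\]
is a linear bijection $\Q^\PP\to\Q[[\uu]]$. The \emph{induced product} is defined by
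$\langle F\odot G\rangle_{\uu}=\langle F\rangle_{\uu}\langle G\rangle_{\uu}$, and
its unit is the constant function $1$. Substituting $u_m=q^m$ gives
\begin{equation}\label{eq:hom}
\langle F\odot G\rangle_q=\langle F\rangle_q\langle G\rangle_q .
\end{equation}

Let $\varphi_m,\psi_m$ ($m\ge1$) be functions from $\Z_{\ge0}$ to some algebra, with
$\varphi_m(0)=1$ and $\psi_m(0)=0$. Summing over each multiplicity separately, we get
\begin{align}
\Bigl\langle\prod_{m\ge1}\varphi_m(r_m)\Bigr\rangle_{\uu}
&=\prod_{m\ge1}\Bigl((1-u_m)\sum_{r\ge0}\varphi_m(r)\,u_m^r\Bigr),\label{eq:prod}\\
\Bigl\langle\sum_{m\ge1}\psi_m(r_m)\Bigr\rangle_{\uu}
&=\sum_{m\ge1}(1-u_m)\sum_{r\ge0}\psi_m(r)\,u_m^r.\label{eq:sum}
\end{align}
The first formula is Euler's product. The second is the coefficient of $t$ in the
first, for $\varphi_m=1+t\psi_m$ with $t^2=0$. Only finitely many $m$ contribute to
the coefficient of a given $u_\lambda$.

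\begin{lem}\label{lem:T}
One has $\langle T_{k,l}\rangle_{\uu}=C_{k,l}+\sum_{m,r\ge1}m^kr^{l-1}u_m^r$, and
$\langle T_{k,l}\rangle_q$ is quasimodular of weight $k+l$.
\end{lem}
\begin{proof}
Apply \eqref{eq:sum} to $\psi_m(r)=m^k\sum_{i=1}^r i^{l-1}$. For $u_m=q^m$ the
resulting series equals $D^{l-1}G_{k-l+2}$ if $k\ge l$, and $D^kG_{l-k}$ if $k<l$.
\end{proof}

\subsection{Bernoulli polynomials}\label{par:B}
The Bernoulli polynomial $B_l(y)$ has degree $l$ and satisfies
\[
B_l(y+1)-B_l(y)=l\,y^{l-1},\qquad B_l(-y)=(-1)^lB_l(y+1).
\]
Consider the basis of $\Q[x,y]$ given by $b_{k,0}=x^k$ and
$b_{k,l}=x^kB_l(y+1)/l$ for $l\ge1$. By the first identity, in the notation
\eqref{eq:P},
\begin{equation}\label{eq:PT}
P_{b_{k,0}}=0,\qquad P_{b_{k,l}}=T_{k,l}-C_{k,l}\quad(l\ge1,\ k+l\text{ even}).
\end{equation}
By the second, the automorphism $(\sigma f)(x,y)=f(-x,-1-y)$ multiplies $b_{k,l}$ by
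$(-1)^{k+l}$.

Let $A$ be the algebra of $\sigma$-invariant polynomials. Let $A'$ be its
intersection with the algebra spanned by the monomials $x^ky^l$ with $k\ge l$. Then
the $b_{k,l}$ with $k+l$ even form a basis of $A$, and those among them with
$k\ge l$ form a basis of $A'$.

\section{Comparing the two products}\label{sec:two}
\subsection{The operator \texorpdfstring{$E$}{E}}\label{par:E}
Recall that $E$ is $\Q[x]$-linear with $E\binom yn=y^n$ for $n\ge0$. Since
$\sum_{r\ge0}\binom rn u^r=u^n/(1-u)^{n+1}$, every $f\in\Q[x,y]$ satisfies
\begin{equation}\label{eq:E}
(1-u)\sum_{r\ge0}f(x,r)\,u^r=(Ef)\Bigl(x,\frac{u}{1-u}\Bigr).
\end{equation}
In particular, $(Ef)(x,0)=f(x,0)$.

\begin{lem}\label{lem:E}
One has $E(A)=A$ and $E(A')=A'$.
\end{lem}
\begin{proof}
We have $(1-u)\sum_{r\ge0}\binom{r+n}{n}u^r=(1-u)^{-n}=\bigl(1+\frac u{1-u}\bigr)^n$.
Hence, by \eqref{eq:E},
\[
E\binom{-1-y}{n}=(-1)^nE\binom{y+n}{n}=(-1-y)^n.
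\]
Thus $E\sigma$ and $\sigma E$ agree on the basis $x^k\binom yn$, and so $E(A)=A$. As
$E$ and $E^{-1}$ send $x^ky^l$ to combinations of the $x^ky^j$ with $j\le l$, also
$E(A')=A'$.
\end{proof}

\subsection{An identity between exponentials}\label{par:exp}
Let $R=\Q[t_1,\dots,t_n]/(t_1^2,\dots,t_n^2)$ and let $I$ be the ideal
$(t_1,\dots,t_n)$. We extend $E$, the map $f\mapsto P_f$, the $\uu$-bracket and both
products $R$-linearly. Write $\exp$ and $\exp_\odot$ for the exponential series
formed with the pointwise and the induced product. Since $I$ is nilpotent, all
exponentials and logarithms below are finite sums.

\begin{prop}\label{prop:exp}
If $f,g\in\Q[x,y]\otimes I$ satisfy $E(e^f)=e^{Eg}$, then
$\exp(P_f)=\exp_\odot(P_g)$.
\end{prop}
\begin{proof}
Setting $y=0$ in the hypothesis gives $f(x,0)=g(x,0)$. Put $w_m=u_m/(1-u_m)$. Then
\begin{align*}
\langle\exp(P_f)\rangle_{\uu}
&=\prod_{m\ge1}e^{-f(m,0)}\,(Ee^f)(m,w_m)
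 &&\text{by \eqref{eq:prod} and \eqref{eq:E}}\\
&=\exp\sum_{m\ge1}\bigl((Eg)(m,w_m)-g(m,0)\bigr)
 &&\text{by the hypothesis}\\
&=\exp\,\langle P_g\rangle_{\uu}
 &&\text{by \eqref{eq:sum} and \eqref{eq:E}.}
\end{align*}
By the definition of $\odot$, the last expression is
$\langle\exp_\odot(P_g)\rangle_{\uu}$.
\end{proof}

\begin{cor}\label{cor:same}
Let $V$ be a subalgebra of $\Q[x,y]$ with $E(V)=V$. Then the functions $P_h$ with
$h\in V$ generate the same algebra for the pointwise product as for the induced
product.
\end{cor}
\begin{proof}
Given $h_1,\dots,h_n\in V$, put $h=t_1h_1+\dots+t_nh_n$ and
\begin{equation}\label{eq:solve}
g=E^{-1}\log E(e^h),\qquad f=\log E^{-1}(e^{Eh}).
\end{equation}
These are well defined elements of $V\otimes I$, because $E(1)=1$ and $V$ is an
algebra stable under $E^{\pm1}$. By Proposition~\ref{prop:exp},
\begin{equation}\label{eq:both}
\exp(P_h)=\exp_\odot(P_g),\qquad \exp_\odot(P_h)=\exp(P_f).
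\end{equation}
Take the coefficient of $t_1\cdots t_n$. The first identity expresses
$P_{h_1}\cdots P_{h_n}$ as a linear combination of induced products of functions
$P_v$ with $v\in V$. The second expresses $P_{h_1}\odot\cdots\odot P_{h_n}$ as a
linear combination of pointwise products of such functions.
\end{proof}

\section{The three algebras}\label{sec:alg}
\subsection{Algebraic independence}\label{par:free}
\begin{lem}\label{lem:free}
The series $L_p=\sum_{m,r\ge1}p(m,r)\,u_m^r$, where $p$ runs over the monomials in
$x$ and $y$, are algebraically independent.
\end{lem}
\begin{proof}
Suppose they satisfy a polynomial relation of degree $n\ge1$. Consider the
coefficient of $u_{m_1}^{a_1}\cdots u_{m_n}^{a_n}$, where the $m_i$ are distinct and
all $a_i\ge1$. In a product of fewer than $n$ of the series it is zero. In
$L_{p_1}\cdots L_{p_n}$ it is the value at $(x_i,y_i)=(m_i,a_i)$ of
\[
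\sum_{\pi\in\mathfrak S_n}p_{\pi(1)}(x_1,y_1)\cdots p_{\pi(n)}(x_n,y_n).
\]
These polynomials are non-zero, and for different multisets $\{p_1,\dots,p_n\}$ they
have no monomial in common. So the relation yields a non-zero polynomial which,
after multiplication by $\prod_{i<j}(x_i-x_j)$, vanishes on all of
$\Z_{\ge1}^{2n}$. This is impossible.
\end{proof}

\subsection{Multiplication by a moment function}\label{par:der}
For even $j\ge2$, let $D_j$ be the derivation of $(\Q^\PP,\odot)$ that corresponds
under the $\uu$-bracket to $\sum_m m^{j-1}u_m\frac{\partial}{\partial u_m}$. The
latter operator multiplies $u_\lambda$ by $S_j(\lambda)-S_j(\emptyset)$. By the
quotient rule it therefore sends $\langle F\rangle_{\uu}$ to
$\langle S_jF\rangle_{\uu}-\langle S_j\rangle_{\uu}\langle F\rangle_{\uu}$. This
observation and Lemma~\ref{lem:T} (note that $C_{k+j-1,l+1}=0$) give
\begin{equation}\label{eq:D}
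S_jF=S_j\odot F+D_jF,\qquad D_jT_{k,l}=T_{k+j-1,l+1}.
\end{equation}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) By Lemma~\ref{lem:E}, Corollary~\ref{cor:same} applies to $A$ and to $A'$. In
view of \eqref{eq:PT}, it says that the $T_{k,l}$ generate $\TA$ for either product,
and that the $T_{k,l}$ with $k\ge l$ generate one and the same algebra $\TA'$ for
either product. Since $\TA'$ contains the $S_j$ and is closed under both products,
$\SymS\subseteq\TA'$. Conversely, \eqref{eq:D} shows that $D_2$ maps $\SA$ into
$\SymS$. Being a derivation for $\odot$, it then preserves $\SymS$. Hence
$T_{k,l}=D_2^{\,l-1}S_{k-l+2}$ lies in $\SymS$ for $k\ge l$, so that $\TA'=\SymS$.

(ii) Algebraic independence follows from Lemmas~\ref{lem:T} and~\ref{lem:free}. By
(i), both algebras are therefore polynomial algebras for $\odot$, and the grading is
well defined. By \eqref{eq:hom} and Lemma~\ref{lem:T}, the $q$-bracket of
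$T_{k_1,l_1}\odot\cdots\odot T_{k_n,l_n}$ is quasimodular of weight
$\sum_i(k_i+l_i)$.

(iii) By \eqref{eq:D}, pointwise multiplication by $S_j$ raises the weight on $\TA$
by exactly $j$. So $S_{j_1}\cdots S_{j_n}$ is homogeneous of weight
$j_1+\dots+j_n$. Thus $\SA$ is a graded algebra, and it is quasimodular by (ii). Its
part of weight $4$ is spanned by $S_4$ and $S_2^2$, whereas that of $\SymS$ has the
basis $T_{3,1}$, $T_{2,2}$, $T_{1,1}\odot T_{1,1}$. Hence $\SA\ne\SymS$. Finally,
$T_{0,2}\notin\SymS$ by (i) and algebraic independence.
\end{proof}

\subsection{Weights of pointwise products}
The proof of Theorem~\ref{thm:main} is complete. The same identities also give the
second basis of \cite[\S4.2]{vI}, together with the bound on mixed weights.

\begin{prop}
For every $d$, the pointwise products $T_{k_1,l_1}\cdots T_{k_n,l_n}$ with
$\sum_i(k_i+l_i)\le d$, taken up to the order of the factors, form a basis of the
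part of $\TA$ of weight at most $d$. In particular, their $q$-brackets are sums of
quasimodular forms of weight at most $d$.
\end{prop}
\begin{proof}
Take $h_i=b_{k_i,l_i}$ in \eqref{eq:solve}. Consider the elements of $A\otimes R$ in
which, for every $J\subseteq\{1,\dots,n\}$, the coefficient of $\prod_{i\in J}t_i$
has total degree at most $\sum_{i\in J}(k_i+l_i)$. They form an algebra that is
stable under $E^{\pm1}$ and contains $h$, so it contains $f$ and $g$. Moreover, for
$v\in A$ the function $P_v$ is a combination of $1$ and the $T_{k,l}$ with
$k+l\le\deg v$. Hence \eqref{eq:both} shows that the pointwise monomials and the
induced monomials with $\sum_i(k_i+l_i)\le d$ span the same space. The two families
have the same finite number of members, and the second is a basis.
\end{proof}

\begin{exmp}
Take $n=2$ and $h_1=h_2=v=\frac12y(y+1)$ in \eqref{eq:solve}. Then $Ev=2v$ and
$E(v^2)=24v^2+2v$, so the coefficient of $t_1t_2$ in $g$ is
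$E^{-1}(20v^2+2v)=\frac56v^2+\frac16v$. As $P_v=T_{0,2}+\frac1{24}$ and
$P_{v^2}=T_{0,4}-\frac1{240}$, we obtain
\[
T_{0,2}^2-T_{0,2}\odot T_{0,2}=\tfrac56T_{0,4}+\tfrac16T_{0,2}+\tfrac1{288},
\]
in agreement with the example in the introduction of \cite{vI}.
\end{exmp}

\end{document}
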